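\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\supp}{supp}

\title[Reduced suspensions without first countability]{Fundamental groups of reduced suspensions without first countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corson and Hojka proved two classification theorems for the fundamental group of the reduced suspension of a Hausdorff space that is first countable at its base point. We determine what happens to both when first countability is dropped. For every pointed Hausdorff space the group is either residually free or contains the fundamental group of the harmonic archipelago, and a condition on convergent sequences decides which. We characterize the spaces whose group comes from a totally path disconnected space, and show that residual freeness does not suffice for this. Among totally path disconnected spaces the group is a complete invariant of a sequential homotopy type. The finer classification by bijections persists under a hypothesis weaker than first countability, imposed on only one of the two spaces, but it fails for compact zero-dimensional spaces.
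\end{abstract}

\maketitle

\section{Introduction}

The reduced suspension $\Sigma X$ of a pointed space $(X,x)$ turns each sequence converging to $x$ into a shrinking sequence of loops. Such loops can be multiplied infinitely often, so $\pi_1(\Sigma X)$ may be far from free. The Hawaiian earring and, up to homotopy, the harmonic archipelago $HA$ both arise in this way.

For Hausdorff spaces which are first countable at the base point, Corson and Hojka \cite{CH} proved two theorems. The first says that totally path disconnected spaces $X,Y$ give isomorphic groups exactly when there is a pointed bijection between them which is continuous at the base points in both directions. The second says that $X$ is either of \textbf{tpd-type}, meaning that $\pi_1(\Sigma X)\simeq\pi_1(\Sigma Y)$ for a totally path disconnected Hausdorff $Y$, or a horseshoe space, in which case $\pi_1(HA)$ embeds in $\pi_1(\Sigma X)$. For arbitrary Hausdorff $X$, Brazas and Gillespie \cite{BG} expressed $\pi_1(\Sigma X)$ as a direct limit of free groups and earring groups, deduced that it is locally free, and determined when it is trivial. They remark that their description could be used to extend \cite{CH}, but do not pursue this.

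We treat both theorems of \cite{CH} for all Hausdorff spaces. Each has a part which survives and a part which fails, even after continuity is replaced by sequential continuity. Call a countable set $C\subseteq X\setminus\{x\}$ \textbf{null} if each neighbourhood of $x$ contains almost all (that is, all but finitely many) of its points. Let $X^\flat$ be the set $X$ with all points other than $x$ isolated, a set containing $x$ being open if it contains almost all points of each null set. We call $(X,x)$ \textbf{ample} if, with $S=X\setminus\{x\}$, there is an injection $j:S\times\N\to S$ such that
\[
s_i\to x\iff j(s_i,n_i)\to x
\]
whenever the $s_i\in S$ are distinct and the $n_i\in\N$ are arbitrary. Infinite Hausdorff spaces first countable at $x$ are ample, and so are sequential fans and infinite Cantor cubes (Lemma \ref{ample} and Remark \ref{ampleexamples}).

\begin{bigtheorem}\label{A}
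Let $(X,x)$ and $(Y,y)$ be totally path disconnected Hausdorff spaces. Then $\pi_1(\Sigma X)\simeq\pi_1(\Sigma Y)$ if and only if $\Sigma X^\flat$ and $\Sigma Y^\flat$ are homotopy equivalent. In that case:
\begin{enumerate}
\item there are a pointed bijection $X\to Y$ which is sequentially continuous at $x$, and a pointed bijection $Y\to X$ which is sequentially continuous at $y$;
\item if $X$ is ample or finite, in particular if $X$ is first countable at $x$, the two bijections can be chosen inverse to each other.
\end{enumerate}
\end{bigtheorem}

Mutually inverse bijections of this kind form a homeomorphism $X^\flat\to Y^\flat$, so Theorem \ref{A} contains \cite[Theorem A]{CH}. The hypothesis in (2) cannot be omitted.

\begin{bigtheorem}\label{B}
There are compact zero-dimensional Hausdorff spaces $(X,x)$, $(Y,y)$ with $\pi_1(\Sigma X)\simeq\pi_1(\Sigma Y)$ for which no pointed bijection $f:X\to Y$ has both $f$ sequentially continuous at $x$ and $f^{-1}$ sequentially continuous at $y$. There is also such a pair of countable Hausdorff spaces in which all points other than the base points are isolated.
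\end{bigtheorem}

We turn to the second theorem. A sequence of paths in $X$ is \textbf{null} if each neighbourhood of $x$ contains almost all of the paths.

\begin{definition}
The space $(X,x)$ is a \textbf{sequential horseshoe} if there are sequences $x_n\to x$ and $y_n\to x$ such that $x_n$ and $y_n$ can be joined by a path for each $n$, but cannot be joined by a null sequence of paths.
\end{definition}

In \cite{CH} one asks instead for a single neighbourhood of $x$ containing the sequences in which none of the pairs can be joined. The two notions agree under first countability (Remark \ref{firstcountable}).

\begin{bigtheorem}\label{C}
For every pointed Hausdorff space $(X,x)$ the following are equivalent:
\begin{enumerate}
\item $(X,x)$ is a sequential horseshoe;
\item $\pi_1(HA)$ embeds in $\pi_1(\Sigma X)$;
\item $\mathbb Q$ embeds in $\pi_1(\Sigma X)$;
\item some nontrivial element of $\pi_1(\Sigma X)$ has an $n$th root for infinitely many $n$;
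\item $\pi_1(\Sigma X)$ is not residually free;
\item $\pi_1(\Sigma X)$ does not embed in $\pi_1(\Sigma Y)$ for any totally path disconnected Hausdorff space $Y$.
\end{enumerate}
\end{bigtheorem}

Condition (6) speaks of embeddings where \cite{CH} has isomorphisms. This change is forced. Let $S_X$ be the set of path components of $X$ not containing $x$, and let $\I_X$ consist of the sets $\{s\in S_X: s\cap C\neq\emptyset\}$ with $C$ null. An ideal $\I$ of countable sets is \textbf{Fr\'echet} if a countable set belongs to $\I$ as soon as each of its infinite subsets has an infinite subset in $\I$.

\begin{bigtheorem}\label{D}
A pointed Hausdorff space $(X,x)$ is of tpd-type if and only if it is not a sequential horseshoe and $\I_X$ is Fr\'echet. There are Hausdorff spaces which are neither of tpd-type nor sequential horseshoes.
\end{bigtheorem}

Section \ref{prelim} collects notation and the results of Brazas--Gillespie and Eda on which we rely. Theorems \ref{A}--\ref{D} are proved in order in Sections \ref{secA}--\ref{secD}. All arguments take place in ZFC.

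The following example shows why the definition of a horseshoe has to change, and where the difficulty in Theorem \ref{C} lies.

\begin{example}\label{mad}
Let $\M$ be an infinite maximal almost disjoint family of infinite subsets of $\N$, with $\bigcup\M=\N$. Form the graph with vertex set $\N\cup\{x\}$ and an edge $e_{n,M}$ from $n$ to $x$ whenever $n\in M\in\M$. Coarsen its CW topology by requiring an open set containing $x$ to contain, for each $M$, almost all of the closed edges $e_{n,M}$. The resulting space $X$ is Hausdorff. If $U$ is an open neighbourhood of $x$, then the path component of $x$ in $U$, taken in the CW topology, is again open in $X$. So $X$ is locally path connected at $x$, and is not a horseshoe in the sense of \cite{CH}.

By maximality of $\M$ we have $n\to x$. A path from $n$ to $x$ passes through the midpoint of some edge $e_{n,M_n}$. Infinitely many of the $M_n$ are distinct, since finitely many members of $\M$ cannot cover $\N$. A set of midpoints belonging to distinct members of $\M$ is closed, so the paths do not form a null sequence. Thus $X$ is a sequential horseshoe, and $\pi_1(HA)$ embeds in $\pi_1(\Sigma X)$. However, for each $M\in\M$ the whole earring formed by the circles over the points of $M$ is nulhomotopic in $\Sigma X$. The embedding therefore cannot be obtained, as in \cite{CH}, by passing to a good subsequence of the circles.
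\end{example}

\section{Notation and Preliminaries}\label{prelim}

All spaces are Hausdorff, $\cc=2^{\aleph_0}$, and $F(S)$ is the free group on $S$. A \textbf{word} over $S$ is a finite-to-one map from a countable linearly ordered set to $S^{\pm1}$. For $T\subseteq S$ let $p_T$ delete the letters outside $T$. Two words are identified if their images under $p_T$ agree in $F(T)$ for every finite $T$. This gives a residually free group $W(S)$, the free $\sigma$-product of copies of $\Z$; see \cite{E1,CC} for its basic properties. The map $p_T$ retracts $W(S)$ onto $W(T)$. Each $g\in W(S)$ has a countable \textbf{support} $\supp g$, the least $T$ with $g\in W(T)$. The subgroups $F(T)$ and $W(S\setminus T)$ generate their free product, which consists of the elements whose support has finite intersection with $T$.

A family of elements of $W(T)$ is \textbf{point-finite} if each letter lies in only finitely many of their supports. If $A$ is countable and $(g_s)_{s\in A}$ is point-finite, replacing each letter $s$ by $g_s$ defines a homomorphism $\varphi:W(A)\to W(T)$, which we call a \textbf{substitution}. It satisfies
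\begin{equation}\label{supp}
\supp\varphi(g)\subseteq\bigcup_{s\in\supp g}\supp\varphi(s).
\end{equation}
Composites of substitutions are substitutions.

An \textbf{ideal} on $S$ will mean a family $\I$ of countable subsets which contains the finite sets and is closed under subsets and finite unions. Put
\[
W(S,\I)=\bigcup_{A\in\I}W(A).
\]

Let $S^+=S\cup\{\infty\}$ be the one-point compactification of the discrete set $S$, based at $\infty$. For countable $A$, the space $\Sigma A^+$ is the Hawaiian earring or a finite wedge of circles, and $\pi_1(\Sigma A^+)=W(A)$. Based maps between such spaces induce substitutions. Eda proved that every endomorphism of the earring group is conjugate to one induced by a based map, which gives the following.

\begin{theorem}[Eda \cite{E2}]\label{eda}
If $A,B$ are countably infinite and $\varphi:W(A)\to W(B)$ is a homomorphism, then $g\mapsto u\varphi(g)u^{-1}$ is a substitution for some $u\in W(B)$.
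\end{theorem}

A sequence in $X$ converges to $x$ exactly when its terms other than $x$ form a null set and each of them occurs finitely often. For a null set $C$ we identify $C\cup\{x\}$ with $C^+$ and obtain a homomorphism $\iota_C:W(C)\to\pi_1(\Sigma X)$. Let $\PP$ be the family of subsets $P\ni x$ of $X$ having countably many path components, all of them Peano continua, such that each neighbourhood of $x$ contains almost all of these components. Note that $C^+\in\PP$.

\begin{theorem}[Brazas--Gillespie {\cite[Theorems 1.1 and 3.4]{BG}}]\label{bg}
The group $\pi_1(\Sigma X)$ is the union of the images of the maps $\iota_C$. The family $\PP$ is directed by inclusion, and the natural map $\varinjlim_{P\in\PP}\pi_1(\Sigma P)\to\pi_1(\Sigma X)$ is an isomorphism.
\end{theorem}

For $z\in P\in\PP$ let $[z]_P\in W(S_P)$ be the letter given by the path component of $z$ in $P$, with $[z]_P=1$ if that component contains $x$.

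\begin{lemma}\label{witness}
\begin{enumerate}[(a)]
\item If $\iota_C(g)=1$, then for some $P\in\PP$ containing $C$ the substitution $c\mapsto[c]_P$ kills $g$.
\item If $x_n\to x$ and $y_n\to x$ in $P\in\PP$, and $[x_n]_P=[y_n]_P$ for all $n$, then the pairs $x_n,y_n$ are joined by a null sequence of paths.
\end{enumerate}
\end{lemma}

\begin{proof}
A component in $S_P$ is compact, so it can be separated from $x$, and hence from almost all other components, by open sets. It is therefore clopen in $P$. In particular it contains only finitely many terms of a sequence converging to $x$, and the collapsing map $P\to S_P^+$ is continuous. In (a), Theorem \ref{bg} gives $P\supseteq C$ such that $g$ dies in $\pi_1(\Sigma P)$, and we apply the suspension of the collapsing map. In (b), when $x_n,y_n$ lie in a member of $S_P$ we take any path in that member. The other pairs lie in the component of $x$, which is metrizable and locally path connected, so they can be joined by paths shrinking to $x$.
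\end{proof}

\begin{proposition}\label{tame}
If $(X,x)$ is not a sequential horseshoe, then $\pi_1(\Sigma X)\simeq W(S_X,\I_X)$.
\end{proposition}

\begin{proof}
Suppose that distinct points $c_0,c_1,\dots$ of a null set lie in one path component. The pairs $c_n,c_{n+1}$ are joined by a null sequence of paths, whose concatenation extends to a path ending at $x$. So each member of $S_X$ meets each null set $C$ in a finite set. Sending a point to its path component therefore defines a continuous map $q:C^+\to S_X^+$ and a substitution $q_C:W(C)\to W(S_X)$.

If $C\subseteq P\in\PP$, then choosing a point in each member of $S_P$ gives a null set, so each member of $S_X$ contains only finitely many members of $S_P$. Hence $q_C$ factors through $c\mapsto[c]_P$, and $\ker\iota_C\subseteq\ker q_C$ by Lemma \ref{witness}(a). Conversely, choose a pointed section $r:q(C^+)\to C^+$ of $q$. By hypothesis the pairs $c,rq(c)$ are joined by a null sequence (or a finite family) of paths. These form a based homotopy in $X$ from the inclusion of $C^+$ to $rq$, so $\ker q_C\subseteq\ker\iota_C$. Thus $\pi_1(\Sigma X)$ and $W(S_X,\I_X)$ are quotients of $\bigcup_C W(C)$ by the same subgroup.
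\end{proof}

A totally path disconnected space $X$ is not a sequential horseshoe. In this case $S_X=X\setminus\{x\}$, and $\I_X$ is the ideal of null sets, which is Fr\'echet. Conversely, given a Fr\'echet ideal $\I$ on $S$, let $X(S,\I)$ be the space $S\cup\{\infty\}$ in which the points of $S$ are isolated and the neighbourhoods of $\infty$ are the sets containing $\infty$ and almost all points of each member of $\I$. It is zero-dimensional. Its null sets are exactly the members of $\I$, because any other countable set has an infinite subset meeting each member of $\I$ finitely. For totally path disconnected $X$ we have $X^\flat=X(S_X,\I_X)$, and so
\begin{equation}\label{flat}
\pi_1(\Sigma X)\simeq W(S_X,\I_X)\simeq\pi_1(\Sigma X^\flat).
\end{equation}

\section{Proof of Theorem \ref{A}}\label{secA}

Let $\I,\J$ be arbitrary ideals on $S,T$. Adapting Eda's terminology, call a homomorphism $\varphi:W(S,\I)\to W(T,\J)$ \textbf{standard} if for each $A\in\I$ its restriction to $W(A)$ is a substitution and $\bigcup_{s\in A}\supp\varphi(s)\in\J$. Composites of standard homomorphisms are standard.

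\begin{lemma}\label{conj}
Let $(g_n)_{n\in\N}$ be nontrivial elements of $W(T)$. If $(g_n)_n$ and $(ug_nu^{-1})_n$ are both point-finite, then $u=1$.
\end{lemma}

\begin{proof}
Given $t\in T$, for large $n$ both $g_n$ and $ug_nu^{-1}$ lie in the free factor $W(T\setminus\{t\})$. Free factors are malnormal, so $t\notin\supp u$.
\end{proof}

\begin{proposition}\label{standard}
If $W(S,\I)\simeq W(T,\J)$, there is an isomorphism $\varphi$ between them such that $\varphi$ and $\varphi^{-1}$ are standard.
\end{proposition}

\begin{proof}
We first show that every isomorphism $\varphi$ becomes standard after conjugation. This is clear if $\I$ has no infinite member. Otherwise the groups contain the earring group, so $T$ is infinite. Let $A\in\I$ be infinite, and let $B_0\subseteq T$ be countably infinite and contain $\supp\varphi(s)$ for all $s\in A$. For each countable $B\supseteq B_0$, Theorem \ref{eda} gives an element conjugating $p_B\varphi|_{W(A)}$ to a substitution. Since $p_B\varphi(s)=\varphi(s)$ for $s\in A$, Lemma \ref{conj} shows that this element $u_A$ does not depend on $B$. The substitutions agree on letters and hence coincide. Each $\varphi(g)$ lies in some such $W(B)$, so $u_A\varphi u_A^{-1}$ is a substitution on $W(A)$. Lemma \ref{conj} also gives $u_A=u_{A\cup A'}=u_{A'}$ for infinite $A,A'\in\I$. After one conjugation, then, $\varphi$ is a substitution on every $W(A)$.

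Let $A=\{s_0,s_1,\dots\}\in\I$ and $w=s_0^2s_1^2s_2^2\cdots$. We claim that $\supp\varphi(w)$, which belongs to $\J$, contains $\bigcup_n\supp\varphi(s_n)$. Let $t$ lie in this union, and let $m$ be the last index with $t\in\supp\varphi(s_m)$. If $t\notin\supp\varphi(w)$, then by \eqref{supp}
\[
s_0^2\cdots s_m^2\in F(s_0,\dots,s_m)\cap\varphi^{-1}\bigl(W(T\setminus\{t\})\bigr).
\]
By the Kurosh subgroup theorem the right side is a free factor of $F(s_0,\dots,s_m)$, and it omits $s_m$. But $s_0^2\cdots s_m^2$ lies in no proper free factor, as the fundamental group of a closed surface has no infinite cyclic free factor. This proves the claim, so $\varphi$ is standard.

If neither ideal has an infinite member we are done. Otherwise assume by symmetry that $\I$ has one. Take $\varphi$ standard, and choose $v$ so that $\psi=v\varphi^{-1}v^{-1}$ is standard. The standard homomorphism $\psi\varphi$ sends $s$ to $vsv^{-1}$, so $v=1$ by Lemma \ref{conj}.
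\end{proof}

In the next two lemmas $\varphi:W(S,\I)\to W(T,\J)$ and $\psi=\varphi^{-1}$ are standard.

\begin{lemma}\label{finitetoone}
There are finite-to-one maps $f:S\to T$ and $g:T\to S$ such that $A\in\I\iff f(A)\in\J$ and $B\in\J\iff g(B)\in\I$. In particular, if $\J$ is Fr\'echet then so is $\I$.
\end{lemma}

\begin{proof}
Call $s$ and $t$ partners if $t\in\supp\varphi(s)$ and $s\in\supp\psi(t)$. Each $s$ has a partner, by \eqref{supp} applied to $\psi(\varphi(s))=s$. It has only finitely many, because $\psi$ is point-finite on $\supp\varphi(s)\in\J$. The partners of the elements of a set in $\I$ form a set in $\J$. The symmetric statements hold as well, so we may let $f$ and $g$ choose partners. Finally, suppose that $A$ is countable and that each infinite subset of $A$ has an infinite subset in $\I$. Then $f(A)$ has the same property with respect to $\J$. If $\J$ is Fr\'echet, we get $f(A)\in\J$ and so $A\in\I$.
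\end{proof}

The next proof verifies Hall's condition by means of a triangular matrix, a device used for persistence modules by Bjerkevik \cite{Bj1}.

\begin{lemma}\label{hall}
There is a bijection $b:S\to T$ with $b(s)\in\supp\varphi(s)$ for all $s$.
\end{lemma}

\begin{proof}
Let $M_{st}$ be the exponent sum of $t$ in $\varphi(s)$, and $N_{ts}$ that of $s$ in $\psi(t)$. Then $MN$ and $NM$ are identity matrices, and each of their entries is a sum with finitely many nonzero terms. Draw arrows $s\to t$ when $M_{st}\neq0$ and $t\to s$ when $N_{ts}\ne0$. Out-degrees are countable, so each strongly connected component $S_0\sqcup T_0$ is countable. A directed path with both ends in a component stays in it, so the restrictions of $M$ and $N$ to the component are still mutually inverse. It suffices to find a bijection $S_0\to T_0$ along nonzero entries of $M$.

Enumerate $S_0$ as $s_0,s_1,\dots$ and consider the finite sets
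\[
R(s_i)=\{t\in T_0: M_{s_it}N_{ts_j}\neq0\text{ for some }j\leq i\}.
\]
Obtain $M'$ from $M$ by replacing the entries $M_{st}$ with $t\notin R(s)$ by zero. Then $(M'N)_{s_is_j}=\delta_{ij}$ for $j\le i$. For finite $Z\subseteq S_0$, the $Z\times Z$ submatrix of $M'N$ is thus invertible, while its rank is at most $|\bigcup_{s\in Z}R(s)|$. Hall's theorem for families of finite sets \cite{Ha} gives an injection $b_1:S_0\to T_0$ with $M_{s,b_1(s)}\neq0$. The same argument for the transposed matrices gives an injection $b_2:T_0\to S_0$ with $M_{b_2(t),t}\ne0$. The Schr\"oder--Bernstein construction yields a bijection which agrees at each point with $b_1$ or with $b_2^{-1}$.
\end{proof}

\begin{lemma}\label{ample}
An infinite space which is first countable at $x$ is ample.
\end{lemma}

\begin{proof}
Take a neighbourhood basis $X=U_0\supseteq U_1\supseteq\cdots$. A subset of $X\setminus\{x\}$ is null exactly when it meets each layer $U_n\setminus U_{n+1}$ finitely. Merge the finite layers into one set $S'$. If $S'$ is finite, add it to an infinite layer. We obtain a partition of $X\setminus\{x\}$ into infinite cells such that a set is null exactly when it meets each cell other than $S'$ finitely. Let $j$ inject $Z\times\N$ into $Z$ for each cell $Z$.
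\end{proof}

\begin{remark}\label{ampleexamples}
For infinite $S$ the space $S^+$ is ample, by any injection $j$. A wedge of ample spaces with the weak topology is ample, since a null set lies in finitely many summands. This covers the sequential fans. For the Cantor cube $\{0,1\}^\kappa$ based at $0$, obtain $j(s,n)$ by inserting $0^n1$ after the first nonzero coordinate $\alpha(s)$ of $s$, shifting the next $\omega$ coordinates. If either $s_i$ or $j(s_i,n_i)$ tends to $0$, then $i\mapsto\alpha(s_i)$ is finite-to-one, and so the two sequences eventually agree at each coordinate.
\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
Write $(S,\I)=(S_X,\I_X)$ and $(T,\J)=(S_Y,\I_Y)$. By \eqref{flat}, a homotopy equivalence gives an isomorphism. Conversely, suppose the groups are isomorphic, and take mutually inverse standard isomorphisms $\varphi,\psi$. We realize them by maps, in the spirit of Eda's classification of one-dimensional Peano continua \cite{E3}.

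The space $X^\flat$ is a quotient of $\bigsqcup_{A\in\I}A^+$, and taking the product with an interval preserves quotient maps. So a map or homotopy on $\Sigma X^\flat$ is continuous if it is continuous on each $\Sigma A^+$. Define $\hat\varphi:\Sigma X^\flat\to\Sigma Y^\flat$ by sending the circle of $s$ to a loop in $\Sigma(\supp\varphi(s))^+$ representing $\varphi(s)$. For $s\in A\in\I$ these loops lie in a single $\Sigma B^+$ with $B\in\J$, and each circle of $\Sigma B^+$ is entered by only finitely many of them. Hence $\hat\varphi$ is continuous and induces $\varphi$. Define $\hat\psi$ likewise. The restriction of $\hat\psi\hat\varphi$ to the circle of $s$ is a loop in $\Sigma D_s^+$, where $D_s=\bigcup_{t\in\supp\varphi(s)}\supp\psi(t)$, and it represents $s\in W(D_s)$. Choose a based homotopy in $\Sigma D_s^+$ to that circle. For $A\in\I$ the union of the sets $D_s$, $s\in A$, belongs to $\I$, and each letter lies in finitely many of them. The homotopies therefore assemble to a homotopy from $\hat\psi\hat\varphi$ to the identity. By symmetry $\hat\varphi$ is a homotopy equivalence.

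A pointed bijection is sequentially continuous at the base point exactly when it sends null sets to null sets. So (1) follows from Lemma \ref{hall}, applied to $\varphi$ and to $\psi$. This also settles (2) for finite $X$.

Suppose $j$ witnesses that $X$ is ample. If $Z\subseteq S\times\N$ has finite fibres over $S$, then $j(Z)$ is null exactly when the projection of $Z$ to $S$ is null. Indeed, $\I$ is Fr\'echet, and every infinite subset of $Z$ has an infinite subset on which the projection is injective. Take $f,g$ from Lemma \ref{finitetoone}. Choose integers $n_t$, distinct on each fibre of $g$, and put $\beta(t)=j(g(t),n_t)$. The sets $f(j(\{s\}\times\N))$, $s\in S$, are countably infinite, and each $t$ lies in only finitely many of them. Their intersection graph thus has countable components, and in each component we can recursively choose distinct representatives $\alpha(s)=f(j(s,m_s))$. Now $\alpha:S\to T$ and $\beta:T\to S$ are injections under which a set is null if and only if its image is null. The Schr\"oder--Bernstein bijection equals $\alpha$ on one part of $S$ and $\beta^{-1}$ on the other, so it has the same property.
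\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

In this section a \textbf{distance} on a set is a function $d$ with values in $\N\cup\{\infty\}$ satisfying $d(v,v)=0$ and the triangle inequality. It need not be symmetric. Points $u,v$ are \textbf{$k$-close} if $d(u,v)\le k$ and $d(v,u)\le k$. We construct isomorphisms of free groups which, together with their inverses, move letters a distance at most $2$, although the bases cannot be matched in $k$-close pairs. We then encode the distances in an ideal. A matching problem of a similar kind for invertible matrices was posed by Bjerkevik \cite{Bj2}.

\begin{definition}
A \textbf{controlled splitting} consists of disjoint finite subsets $A,T$ of a set with a distance $d$, an injective homomorphism $i:F(A)\to F(T)$, and a decomposition $F(T)=i(F(A))*K$, such that:
\begin{enumerate}[(i)]
\item every letter $t$ of $i(a)$, $a\in A$, satisfies $d(a,t)\le1$;
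\item every $t\in T$ is a product of elements $i(a)^{\pm1}$ with $a\in A$ and $d(t,a)\le1$, and of elements of $K$ all of whose letters $t'$ satisfy $d(t,t')\le2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tree}
For each $k\ge1$ there are a controlled splitting and a set $B\subseteq T$ with $|B|=|A|-1$ such that no element of $T\setminus B$ is $k$-close to an element of $A$.
\end{lemma}

\begin{proof}
Let $q=k+1$. Let $A$ be the set of sequences over $\Z/q$ of length at most $q$, viewed as the vertex set of a rooted tree, and let $B$ be the edge set of this tree. Join each leaf $\lambda$ to a new vertex $o$ by an edge $e_\lambda$. Call the resulting graph $\Gamma$ and its edge set $T$. Orient the edges arbitrarily, so that edge paths define elements of $F(T)$.

For each $v\in A$ we choose a path $P_v$ from $v$ to $o$. If $v=wc$ with last entry $c$, the path goes up to $w$, down to $w(c+1)$, then down by appending zeros until it reaches a leaf, and then to $o$. From the root it goes down to the leaf $0\cdots0$ and then to $o$. Let $P_o$ be constant. Put $i(v)=P_v$, and let $K$ be the image of $\pi_1(\Gamma,o)$ in $F(T)$. For an edge $e$ from $u$ to $v$ we have
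\begin{equation}\label{gauge}
e=P_u\cdot(P_u^{-1}eP_v)\cdot P_v^{-1}.
\end{equation}
The natural map $F(A)*\pi_1(\Gamma,o)\to F(T)$ is an isomorphism. Its inverse sends $e$ to $u\cdot[P_u^{-1}eP_v]\cdot v^{-1}$, with $o$ read as $1$, as one sees by telescoping along edge paths.

Draw an arrow $v\to e$ when $e$ lies on $P_v$, and an arrow $e\to v$ when $v\in A$ is an endpoint of $e$. Let $d$ be the length of a shortest directed path in $A\sqcup T$. Condition (i) is clear, and (ii) follows from \eqref{gauge}.

Suppose $e_\lambda$ lies on a directed closed walk of positive length at most $2k$. Then there are vertices $\lambda=v_0,v_1,\dots,v_m$ in $A$, with $m\le k-1=q-2$, such that $v_{l+1}$ lies on $P_{v_l}$ and $P_{v_m}$ ends with $e_\lambda$. The length of $v_l$ is at least $q-l$, so none of them is the root. Define $\delta(v)\in\{0,\dots,q-1\}$ to be $0$ if $v$ is an initial segment of $\lambda$. Otherwise let it be the entry of $v$ minus the entry of $\lambda$, modulo $q$, at the first place where they differ. If $v=wc$ and $\delta(v)\le q-2$, then
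\[
\delta(w)\le\delta(v)\qquad\text{and}\qquad 1\le\delta\bigl(w(c+1)0\cdots0\bigr)\le\delta(v)+1
\]
for any number of zeros. Indeed, if $w$ is an initial segment of $\lambda$ the two values are $0$ and $\delta(v)+1$, and otherwise both equal $\delta(v)\ge1$. By induction $\delta(v_l)\le l$. So the leaf from which $P_{v_m}$ goes to $o$ has $\delta\geq1$ and is not $\lambda$, a contradiction.
\end{proof}

Taking products turns the deficit of one into an arbitrarily large ratio.

\begin{lemma}\label{product}
Controlled splittings on $(A_1,T_1)$ and $(A_2,T_2)$ give one on $(A_1\times A_2,T_1\times T_2)$, where the distance on the product is the maximum of the two distances.
\end{lemma}

\begin{proof}
Taking free products of copies of the two splittings, we get
\[
F(T_1\times A_2)=i'F(A_1\times A_2)*K',\qquad F(T_1\times T_2)=i''F(T_1\times A_2)*K''.
\]
Put $i=i''i'$ and $K=i''(K')*K''$. Condition (i) is immediate. A letter $(t_1,t_2)$ is a product of elements of $K''$ whose letters are at distance at most $2$ from it, and of elements $i''(t_1,a_2)^{\pm1}$ with $d(t_2,a_2)\le1$. In turn $(t_1,a_2)$ is a product of elements $i'(a_1,a_2)^{\pm1}$ with $d(t_1,a_1)\le1$, and of elements of $K'$ with letters $(t_1',a_2)$, where $d(t_1,t_1')\le2$. The letters $(t_1',t_2')$ of $i''(t_1',a_2)$ satisfy $d(t_2,t_2')\le d(t_2,a_2)+1\le2$. This proves (ii).
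\end{proof}

\begin{lemma}\label{block}
For each $k\ge1$ there are a countable set $V_k$ with a distance $d$, a finite set $A_k\subseteq V_k$, and an isomorphism $\theta_k:F(V_k)\to F(V_k\setminus A_k)$, such that:
\begin{enumerate}[(a)]
\item the balls $\{u:d(v,u)\le r\}$ and $\{u:d(u,v)\le r\}$, $r\in\N$, are finite;
\item every letter $u$ of $\theta_k(v)$ or $\theta_k^{-1}(v)$, for $v$ a letter in the relevant domain, satisfies $d(v,u)\le2$;
\item fewer than $|A_k|$ elements of $V_k\setminus A_k$ are $k$-close to an element of $A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A,T,B$ from Lemma \ref{tree}, and choose $p$ with $k|B|^p<|A|^p$. Lemma \ref{product} gives a controlled splitting $F(T^p)=i(F(A^p))*K$. Put
\[
A_k=A^p\times\{0\},\qquad V_k=A_k\cup\bigl(T^p\times\{1,2,\dots\}\bigr),
\]
with $d((z,n),(z',n'))=\max\{d(z,z'),|n-n'|\}$. Then (a) holds. So does (c), because the elements in question lie in $B^p\times\{1,\dots,k\}$.

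Splitting each $F(T^p\times\{n\})$ as $H_n*K_n$, with $H_n$ a copy of $F(A^p)$, gives
\[
F(V_k)=H_0*(H_1*K_1)*(H_2*K_2)*\cdots,\qquad H_0=F(A_k).
\]
Let $\theta_k$ map each $H_n$ identically to $H_{n+1}$ and fix each $K_n$. For letters in $A_k$, (b) follows from (i). Write any other letter $(t,n)$ as in (ii). The maps $\theta_k^{\pm1}$ fix the factors from $K_n$. They replace the generator $a$ of $H_n$, where $d(t,a)\le1$, by the generator $a$ of $H_{n\pm1}$, whose letters are at distance at most $2$ from $(t,n)$.
\end{proof}

Let $V=\bigsqcup_kV_k$, with infinite distance between different blocks $V_k$, and from now on let $A=\bigcup_kA_k$ and $V'=V\setminus A$. For $Z\subseteq V$ put
\[
Z^{[r]}=\{v: d(z,v)\le r\text{ for some }z\in Z\}.
\]
Fix a countably infinite set $N$ disjoint from $V$.

\begin{lemma}\label{diagonal}
There is a Fr\'echet ideal $\I$ on $V$ such that:
\begin{enumerate}[(a)]
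\item $D\in\I$ implies $D^{[2]}\in\I$;
\item for each injection $h:A\to V'\cup N$ there is $D\subseteq A$ such that exactly one of $D$ and $h(D)\cap V$ belongs to $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an almost disjoint family $(\Omega_\xi)_{\xi<\cc}$ of infinite sets of positive integers. A \emph{$\xi$-selection} is a subset of $\bigcup_{k\in\Omega_\xi}V_k$ with at most one point in each block. We will choose a $\xi$-selection $Z_\xi$ for each $\xi$. Call a subset of $V$ \emph{thin} if it meets every $Z_\xi^{[r]}$ finitely, and let $\I$ consist of the sets with no infinite thin subset. This is a Fr\'echet ideal containing all $Z_\xi^{[r]}$.

Property (a) holds for any choice of the $Z_\xi$. Suppose that $C\subseteq D^{[2]}$ is infinite and thin, and let $C'$ consist of the $v\in D$ with $d(v,c)\le2$ for some $c\in C$. Since balls are finite, $C'$ is infinite. If $v\in C'\cap Z_\xi^{[r]}$, the corresponding $c$ lies in the finite set $C\cap Z_\xi^{[r+2]}$, which leaves finitely many possibilities for $v$. So $C'$ is thin and $D\notin\I$.

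To arrange (b), enumerate the injections $h$ in order type $\cc$. At each stage we define at most two of the $Z_\xi$; those never defined are empty. Note that a $\xi$-selection meets $Z_\eta^{[r]}$ finitely for all $\eta\neq\xi$, however $Z_\eta$ is chosen. Given $h$, take an unused index $\xi$. By Lemma \ref{block}(c), for each $k\in\Omega_\xi$ there is $a_k\in A_k$ such that $y_k=h(a_k)$ lies in $N$ or is not $k$-close to $a_k$. Pass to an infinite $\Omega\subseteq\Omega_\xi$ on which one of the following cases holds, and write $D=\{a_k:k\in\Omega\}$.

\textbf{Case 1.} All $y_k$ lie in $N$. Put $Z_\xi=\emptyset$. Then $D$ is thin, while $h(D)\cap V$ is empty.

\textbf{Case 2.} We have $y_k\in V_k$ and $d(a_k,y_k)>k$ for all $k\in\Omega$. Put $Z_\xi=D$. Then $D\in\I$ and $h(D)$ is thin.

\textbf{Case 3.} We have $y_k\in V_k$ and $d(y_k,a_k)>k$ for all $k\in\Omega$. Put $Z_\xi=h(D)$. Then $h(D)\in\I$ and $D$ is thin.

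\textbf{Case 4.} We have $y_k\in V_{m(k)}$ with $m(k)\ne k$ for all $k\in\Omega$. By Ramsey's theorem we may shrink $\Omega$ so that $m(\Omega)\cap\Omega=\emptyset$. Suppose first that $h(D)$ has infinite intersection with some $Z_\eta^{[r]}$ already defined. Shrink $\Omega$ so that $h(D)\subseteq Z_\eta^{[r]}$, and put $Z_\xi=\emptyset$. Then $h(D)\in\I$ and $D$ is thin.

Otherwise put $Z_\xi=D$, so that $D\in\I$ and $h(D)$ misses every $Z_\xi^{[r]}$. If $m(\Omega)\cap\Omega_\eta$ is infinite for some unused $\eta\ne\xi$, put $Z_\eta=\emptyset$ for one such $\eta$. Then $h(D)$ contains an infinite $\eta$-selection, which is thin. If there is no such $\eta$, then $h(D)$ itself is thin whatever the later choices, since each $Z_\eta^{[r]}$ is finite in each block. In both events $h(D)\notin\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\I$ be as in Lemma \ref{diagonal}, and $\I'$ its restriction to $V'$. By Lemma \ref{block}(a),(b), the maps $\theta_k$ and $\theta_k^{-1}$ define substitutions $W(V)\to W(V')$ and $W(V')\to W(V)$. Their composites fix all letters, so they are mutually inverse. By Lemma \ref{diagonal}(a) they restrict to an isomorphism $W(V,\I)\simeq W(V',\I')$. By Lemma \ref{diagonal}(b) no bijection $V\to V'$ carries $\I$ onto $\I'$. So $X(V,\I)$ and $X(V',\I')$ form the countable pair.

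For the compact pair, take a maximal almost disjoint family $\mathcal A$ of infinite thin subsets of $V$. Give $V\cup\mathcal A$ the Mr\'owka--Isbell topology: points of $V$ are isolated, and a basic neighbourhood of $D\in\mathcal A$ consists of the point $D$ and almost all elements of $D$. Add $\cc$ isolated points, and let $X$ be the one-point compactification, based at the new point $x$. This space is zero-dimensional, and $X\setminus(V\cup\{x\})$ has cardinality $\cc$. A countable set $C\subseteq X\setminus\{x\}$ is null exactly when $C\cap V$ meets each member of $\mathcal A$ finitely. By maximality, this means that $C\cap V\in\I$.

Build $Y$ from $V'$ in the same way, and identify the $\cc$ additional points of $X$ with those of $Y$. Extending the above substitutions by the identity on the additional letters, we get $\pi_1(\Sigma X)\simeq\pi_1(\Sigma Y)$ from \eqref{flat}. A pointed bijection $X\to Y$ preserving null sets in both directions would map $A$ into the union of $V'$ and a countable set $N$ of additional points. This contradicts Lemma \ref{diagonal}(b).
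\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

The implication (2) $\Rightarrow$ (3) holds because $\pi_1(HA)$ contains every countable locally free group \cite{Ho}, and (3) $\Rightarrow$ (4) is clear. A nontrivial element of a free group has an $n$th root for only finitely many $n$, which gives (4) $\Rightarrow$ (5). By \eqref{flat} we have (5) $\Rightarrow$ (6). If $X$ is not a sequential horseshoe, Proposition \ref{tame} embeds $\pi_1(\Sigma X)$ in $W(S_X)\simeq\pi_1(\Sigma S_X^+)$, so (6) $\Rightarrow$ (1). It remains to prove (1) $\Rightarrow$ (2), which takes three lemmas.

Let $E=W(\{a_n:n\in\N\})$. For each $k$ we have $E=F(a_0,\dots,a_k)*E_{>k}$, with retractions $p_{\le k}$ and $p_{>k}$ onto the two factors. By \cite[Theorem 5]{CHM}, $\pi_1(HA)$ is the quotient of $E$ by the normal closure of the letters, that is,
\[
\pi_1(HA)\simeq L:=E\Big/\bigcup_k\ker p_{>k}.
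\]

\begin{lemma}\label{filtration}
The group $L$ is the union of a continuous increasing chain $(L_\alpha)_{\alpha<\cc}$ of subgroups, with $L_0=1$, in which each $L_{\alpha+1}$ is an increasing union of subgroups $L_\alpha*F(Y_n)$, $n\in\N$, with $Y_n$ finite.
\end{lemma}

\begin{proof}
Choose words $w_\beta$, $\beta<\cc$, representing all elements of $E$. Cutting a word at all occurrences of $a_0^{\pm1},\dots,a_k^{\pm1}$ leaves finitely many subwords, its \emph{$k$-pieces}. Let $H_\alpha$ be generated by all letters and all $k$-pieces, for all $k$, of the words $w_\beta$ with $\beta<\alpha$. Let $L_\alpha$ be its image in $L$. These subgroups form a continuous chain from $1$ with union $L$, and $L_{\alpha+1}$ is countably generated over $L_\alpha$. It suffices to show, for finite $Z\subseteq L$, that $\langle L_\alpha,Z\rangle$ is the free product of $L_\alpha$ and a free group of finite rank. Write $H=H_\alpha$. For $l<k$, an $l$-piece is a finite product of $k$-pieces and letters $a_i^{\pm1}$ with $i\le k$. Hence
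\begin{equation}\label{Hsplit}
H=F(a_0,\dots,a_k)*(H\cap E_{>k})\qquad\text{for all }k.
\end{equation}

\emph{Step 1: a finitely generated $K\le E$ is free, and $H\cap K$ is a free factor of it.} The free groups $p_{\le k}(K)$ have bounded nondecreasing ranks. As free groups of finite rank are Hopfian, the surjections $p_{\le k+1}(K)\to p_{\le k}(K)$ are eventually isomorphisms. So $p_{\le k}$ is injective on $K$ for some $k$. Let $\mathcal T$ be the Bass--Serre tree with vertex set $E/E_{>k}$ and an edge $(g,i)$ from $gE_{>k}$ to $ga_iE_{>k}$ for each $g\in E$ and $i\le k$. The map $p_{\le k}$ kills all vertex stabilizers, so $K$ acts freely on $\mathcal T$. By \eqref{Hsplit} the edges $(h,i)$ with $h\in H$ span a subtree $\mathcal T_H$. An element taking one edge of $\mathcal T_H$ to another belongs to $H$. Hence the map of connected graphs
\[
(H\cap K)\backslash\mathcal T_H\longrightarrow K\backslash\mathcal T
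\]
is injective on edges. Such a map is an identification of vertices followed by the inclusion of a subgraph, so on fundamental groups it is the inclusion of a free factor.

\emph{Step 2: a finitely generated $K\le L$ is free, and $L_\alpha\cap K$ is a free factor of it.} Lift generators of $K$ to obtain $\tilde K\le E$, and put $K_k=p_{>k}(\tilde K)$. The surjections $K_k\to K_{k+1}$ of free groups of finite rank are eventually isomorphisms, so $K_k\to K$ is an isomorphism for large $k$. By Step 1 the images of the groups $H\cap K_k$ are then free factors of $K$. By \eqref{Hsplit} we have $p_{>k}(H)\subseteq H$, so these images increase and their union is $L_\alpha\cap K$. An increasing chain of free factors of $K$ stabilizes.

\emph{Step 3.} For finite $C\subseteq L_\alpha$ put $K_C=\langle C,Z\rangle$ and write $K_C=(L_\alpha\cap K_C)*F_C$. Choose $C$ with $F_C$ of least rank. For finite $C'\subseteq L_\alpha$ containing $C$, the natural map $(L_\alpha\cap K_{C'})*F_C\to K_{C'}$ is onto, and the rank of its domain is at most that of its target. So it is an isomorphism. Taking the union over $C'$ gives $\langle L_\alpha,Z\rangle=L_\alpha*F_C$.
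\end{proof}

Take letters $t_r$ indexed by the real numbers $r>0$, and call $\lfloor r\rfloor$ the \textbf{level} of $t_r$. Let $G$ be the group of words which use finitely many letters of each level. For $B\subseteq\N$ let $\pi_B:G\to G$ delete the letters whose level is not in $B$; the notations $\pi_{\geq m}$ and $\pi_{>m}$ have the obvious meaning. Put
\[
G_B=G\Big/\bigcup_m\ker\pi_{B\cap[m,\infty)}.
\]
Each $G_B$ is a quotient of $G_\N$. We next embed $L$ in all of these groups at once. The nested words in the proof go back to Higman \cite{Hi}, and were used by Hojka \cite{Ho} to embed countable locally free groups. Inductions of length $\cc$ over infinite words appear in the work of Corson \cite{Co}.

\begin{lemma}\label{robust}
There is a homomorphism $\theta:L\to G_\N$ whose composite with $G_\N\to G_B$ is injective for every infinite $B\subseteq\N$.
\end{lemma}

\begin{proof}
Partition the letters into sets $\Lambda_\alpha$, $\alpha<\cc$, each with infinitely many letters of every level. Let $G^\alpha\le G$ consist of the words in letters from $\bigcup_{\beta<\alpha}\Lambda_\beta$. We define $\theta$ on $L_\alpha$ recursively, so that it has the required injectivity and takes values in the image of $G^\alpha$. At limit stages take unions.

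Suppose $\theta$ is defined on $L_\alpha$, and write $L_{\alpha+1}=\bigcup_nL_\alpha*F(Y_n)$, regarding the $Y_n$ as disjoint sets of symbols. Let $H\le G^\alpha$ be the preimage of $\theta(L_\alpha)$, and $\eta:H\to L_\alpha$ the resulting epimorphism. Note that $\pi_{>n}(H)\subseteq H$ and $\eta\pi_{>n}=\eta$. So for each $y\in Y_n$ we can choose
\[
w_y\in\pi_{>n}(H)*F(Y_{n+1})
\]
whose image in $L_\alpha*F(Y_{n+1})$ is the element $y$. Also choose distinct letters $t_y\in\Lambda_\alpha$, with $t_y$ of level $n$ for $y\in Y_n$.

Start with $y\in Y_n$ and, for $m=n,n+1,\dots$ in turn, replace every symbol $z\in Y_m$ by $t_zw_z$. Step $m$ inserts finitely many letters $t_z$ and finitely many words from $H$, all involving only levels at least $m$. The inserted material, in its natural order, therefore forms a word $g_y\in G$. Let $\Theta_n:H*F(Y_n)\to G$ be the inclusion on $H$ and send $y$ to $g_y$. By construction
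\begin{equation}\label{nested}
g_y=t_y\,\Theta_{n+1}(w_y),\qquad \pi_{>n}(g_y)=\Theta_{n+1}(w_y)\qquad(y\in Y_n).
\end{equation}
Single letters are trivial in $G_\N$. Hence the $\Theta_n$ induce compatible homomorphisms $L_\alpha*F(Y_n)\to G_\N$, which extend $\theta$ to $L_{\alpha+1}$, with values in the image of $G^{\alpha+1}$.

Let $B$ be infinite and $1\neq h\in L_\alpha*F(Y_n)$. Lift $h$ to $h_n\in H*F(Y_n)$. Obtain $h_{m+1}$ from $h_m$ by applying $\pi_{>m}$ on $H$ and $y\mapsto w_y$ on $Y_m$. Each $h_m$ is a lift of $h$, and \eqref{nested} gives $\Theta_m(h_m)=\pi_{\ge m}\Theta_n(h_n)$ for $m>n$. It suffices to show that $\pi_B\Theta_m(h_m)\ne1$ whenever $m\in B$ and $m>n$.

Let $\tau$ be $\pi_B$ followed by deletion of the letters of $\Lambda_\alpha$ of level greater than $m$. Then $\tau=\pi_B$ on $H$, and $\tau(g_y)=t_yc_y$ with $c_y\in G^\alpha$ for $y\in Y_m$. Thus $\tau\Theta_m$ is the composite
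\[
H*F(Y_m)\xrightarrow{\ \pi_B*\mathrm{id}\ }G^\alpha*F(Y_m)\xrightarrow{\ y\mapsto t_yc_y\ }G.
\]
The second map is injective, because $G^\alpha$ and the free group on the $t_y$ generate their free product, and $y\mapsto yc_y$ defines an automorphism of $G^\alpha*F(Y_m)$. The image of $h_m$ under the first map projects in $G_B*F(Y_m)$ to the image of $h$ under $L_\alpha*F(Y_m)\to G_B*F(Y_m)$. This last map is injective by induction. So $\tau\Theta_m(h_m)\neq1$, as required.
\end{proof}

\begin{lemma}\label{kernel}
If $(X,x)$ is a sequential horseshoe, there is a homomorphism $\nu:G_\N\to\pi_1(\Sigma X)$ such that each element of $\ker\nu$ is trivial in $G_B$ for some infinite $B$.
\end{lemma}

\begin{proof}
Let $(x_n)_n$ and $(y_n)_n$ witness the hypothesis, and let $C$ be the null set of their terms other than $x$. Let $\rho:E\to\pi_1(\Sigma X)$ be the substitution $a_n\mapsto x_ny_n^{-1}$, with $x$ read as $1$, followed by $\iota_C$. A path from $x_n$ to $y_n$ shows that $\rho(a_n)=1$. For $r>0$ and $n=\lfloor r\rfloor$ put
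\[
u_r=\prod_{k>n}a_k^{\lfloor r\,k!\rfloor},\qquad \mu(t_r)=u_ra_nu_r^{-1}a_n^{-1},
\]
the product being taken in increasing order of $k$. Since $\mu(t_r)$ involves only $a_k$ with $k\ge n$, substitution defines a homomorphism $\mu:G\to E$. The map $\rho\mu$ kills every letter. The kernel of $\pi_{\ge m}$ is normally generated by letters, so $\rho\mu$ induces $\nu:G_\N\to\pi_1(\Sigma X)$. Given $g\in G$ with $\rho\mu(g)=1$, we will find an infinite $B$ with $\pi_B(g)=1$.

By Lemma \ref{witness}(a) there is $P\in\PP$ such that the substitution $a_n\mapsto[x_n]_P[y_n]_P^{-1}$ kills $\mu(g)$. By Lemma \ref{witness}(b), applied to tails, $[x_n]_P\neq[y_n]_P$ for infinitely many $n$. Each member of $S_P$ occurs in only finitely many of these unequal pairs. We can therefore choose distinct $v_0,v_1,\dots\in S_P$, each occurring in an unequal pair and no two in the same pair. Deleting all other letters, we obtain a substitution $\sigma:E\to W(\{v_j:j\in\N\})$ with $\sigma\mu(g)=1$, and disjoint nonempty finite sets $B_j\subseteq\N$, such that
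\[
\sigma(a_n)=v_j^{\varepsilon_n}\ \ (n\in B_j,\ \varepsilon_n=\pm1),\qquad \sigma(a_n)=1\ \ \Bigl(n\notin B:=\bigcup_jB_j\Bigr).
\]

Let $Q=\Z^\N/\bigoplus_\N\Z$, let $e:W(\{v_j:j\in\N\})\to Q$ record the exponent sums, and put $q_r=e\sigma(u_r)$. Write $m_j=\max B_j$. As $j\to\infty$, the exponent sum of $v_j$ in $\sigma(u_r)$ is eventually
\[
\sum_{k\in B_j}\varepsilon_k\lfloor r\,k!\rfloor=\varepsilon_{m_j}\,m_j!\,(r+o(1)).
\]
So the elements $q_r$ are nonzero and pairwise distinct.

Fix $J\in\N$, and put $B'=B_0\cup\dots\cup B_J$ and $M=\max B'$. Let $F$ be the free group on $Q\times\{0,\dots,J\}$, on which $Q$ acts by translating the first coordinate, and let $F^0$ be generated by the elements $(0,j)$. Define
\[
\Phi:F(v_0,\dots,v_J)*W(\{v_j:j>J\})\to F\rtimes Q
\]
by $v_j\mapsto(0,j)\in F$ on the first factor and by $e$ on the second. The map $\sigma\mu$ sends $\pi_{>M}(G)$ to elements of the second factor with all exponent sums zero, so $\Phi\sigma\mu$ kills $\pi_{>M}(G)$. It also kills each letter of level $n\notin B'$, since then $\Phi\sigma(a_n)=1$. Finally let $t_r$ have level $n\in B_j$ with $j\le J$. Writing $u_r$ as a finite word times an element of $E_{>M}$, we find $\Phi\sigma(u_r)=f_rq_r$ with $f_r\in F^0$. Hence
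\[
\Phi\sigma\mu(t_r)=f_r\,(q_r,j)^{\varepsilon_n}f_r^{-1}\,(0,j)^{-\varepsilon_n}.
\]
The group $G$ is generated by $\pi_{>M}(G)$ and the letters, so $\Phi\sigma\mu(G)\subseteq F$. After killing the generators $(0,j)$ of $F$, the map $\Phi\sigma\mu$ becomes $\pi_{B'}$ followed by a homomorphism sending the remaining letters to distinct basis elements, up to inversion. That homomorphism is injective, so $\pi_{B'}(g)=1$. As $J$ was arbitrary, $\pi_B(g)=1$.
\end{proof}

Now consider $\nu\theta:L\to\pi_1(\Sigma X)$. If $\nu\theta(h)=1$, then $\theta(h)$ is trivial in $G_B$ for some infinite $B$ by Lemma \ref{kernel}, and so $h=1$ by Lemma \ref{robust}. This proves (1) $\Rightarrow$ (2) and completes the proof of Theorem \ref{C}.

\section{Proof of Theorem \ref{D}}\label{secD}

If $X$ is not a sequential horseshoe and $\I_X$ is Fr\'echet, then by Proposition \ref{tame} the totally path disconnected space $X(S_X,\I_X)$ gives the same group as $X$. Conversely, suppose that $\pi_1(\Sigma X)\simeq\pi_1(\Sigma Y)$ with $Y$ totally path disconnected. By Theorem \ref{C}, $X$ is not a sequential horseshoe, so $W(S_X,\I_X)\simeq W(S_Y,\I_Y)$. Since $\I_Y$ is Fr\'echet, Proposition \ref{standard} and Lemma \ref{finitetoone} show that $\I_X$ is Fr\'echet.

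For the last assertion take $\M$ as in Example \ref{mad}. For each $n\in\N$ form a star, with the CW topology, having one arm with tip $(n,M)$ for each $M\in\M$ containing $n$. Let $X$ consist of the disjoint union of these stars and a point $x$. Declare a set open if its intersection with each star is open and, in case it contains $x$, it contains almost all of the tips $(n,M)$, $n\in M$, for each $M$. The stars are clopen. So $X$ is Hausdorff, its path components are $\{x\}$ and the stars, and a null set meets each star finitely.

A null set is almost contained in the set of tips belonging to finitely many members of $\M$. Otherwise it would have an infinite subset with at most one tip for each $M$, and the complement of that subset would be a neighbourhood of $x$. Now suppose $x_i\to x$ and $y_i\to x$, with $x_i$ and $y_i$ in the same path component. For almost all $i$ either both equal $x$, or $x_i=(n_i,M_i)$ and $y_i=(n_i,M_i')$ with $M_i,M_i'$ in a fixed finite subfamily of $\M$. Each value of $n_i$ occurs finitely often, so almost disjointness gives $x_i=y_i$ for almost all $i$. Thus $X$ is not a sequential horseshoe.

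Identifying $S_X$ with $\N$, we see that $\I_X$ is the ideal generated by $\M$. It does not contain $\N$, although by maximality every infinite subset of $\N$ has an infinite subset in $\I_X$. So $\I_X$ is not Fr\'echet, and $X$ is not of tpd-type. This completes the proof.

\begin{remark}\label{firstcountable}
A horseshoe in the sense of \cite{CH} is always a sequential horseshoe. Suppose that $x$ has a neighbourhood basis $U_0\supseteq U_1\supseteq\cdots$ and that $X$ is not a horseshoe. Given $x_n,y_n\to x$ in common path components, for each $k$ almost all of the pairs are joined in $U_k$, so a diagonal choice gives a null sequence of paths. Hence the two notions agree. Moreover, under first countability a countable subset of $S_X$ belongs to $\I_X$ exactly when each $U_k$ meets almost all of its members, so $\I_X$ is Fr\'echet. In this way Theorems \ref{C} and \ref{D} contain \cite[Theorem B]{CH}.
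\end{remark}

\begin{thebibliography}{99}

\bibitem{Bj1} H. B. Bjerkevik, \emph{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. 66 (2021), 92--121.

\bibitem{Bj2} H. B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, arXiv:2305.15550.

\bibitem{BG} J. Brazas and P. Gillespie, \emph{Fundamental groups of reduced suspensions are locally free}, arXiv:2211.10499.

\bibitem{CC} J. W. Cannon and G. R. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

\bibitem{CHM} G. R. Conner, W. Hojka and M. Meilstrup, \emph{Archipelago groups}, Proc. Amer. Math. Soc. 143 (2015), 4973--4988.

\bibitem{Co} S. M. Corson, \emph{The double cone group is isomorphic to the archipelago group}, arXiv:2509.11744.

\bibitem{CH} S. M. Corson and W. Hojka, \emph{The fundamental group of reduced suspensions}, Fund. Math. 264 (2024), 217--239.

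\bibitem{E1} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

\bibitem{E2} K. Eda, \emph{Free $\sigma$-products and fundamental groups of subspaces of the plane}, Topology Appl. 84 (1998), 283--306.

\bibitem{E3} K. Eda, \emph{Homotopy types of one-dimensional Peano continua}, Fund. Math. 209 (2010), 27--42.

\bibitem{Ha} M. Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. 54 (1948), 922--926.

\bibitem{Hi} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

\bibitem{Ho} W. Hojka, \emph{The harmonic archipelago as a universal locally free group}, J. Algebra 437 (2015), 44--51.

\end{thebibliography}

\end{document}
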